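# Closed characteristics on compact convex hypersurfaces in $\mathbf R^{2n}$ via Riemann sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long and Zhu attached to every compact strictly convex $C^2$ hypersurface $\Sigma\subset\mathbf R^{2n}$ an invariant $\varrho_n(\Sigma)\ge[n/2]+1$, and showed that $\Sigma$ carries at least $\varrho_n(\Sigma)$ closed characteristics. We give a short proof of this theorem in its original generality. It starts, as theirs does, from the critical values of Ekeland and Hofer. The index iteration theory is replaced by a test function estimate for a pencil of Hermitian forms and a formula for Riemann sums of a step function. No normal forms and no case distinctions on Floquet multipliers occur. The same two tools give the theorems of Long and Zhu on elliptic orbits and irrational mean indices.

## 1. Introduction and main results

### 1.1. Main results

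Let $\mathcal H(2n)$ be the class of compact $C^2$ hypersurfaces in $\mathbf R^{2n}$ that bound a convex neighbourhood of the origin and have nowhere vanishing Gaussian curvature. Fix $\Sigma\in\mathcal H(2n)$ and any $\alpha\in(1,2)$. Let $H$ be the positively homogeneous function of degree $\alpha$ that equals $1$ on $\Sigma$. Away from the origin $H$ is $C^2$ and $H''$ is positive definite. A *closed characteristic* is a solution $(\tau,x)$ of

$$\dot x=JH'(x),\qquad H(x)=1,\qquad x(\tau)=x(0),\qquad J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\tag{1.1}$$

with minimal period $\tau>0$. We identify closed characteristics with the same image and write $\tilde{\mathcal J}(\Sigma)$ for the resulting set.

Let $\gamma_x$ be the fundamental solution of

$$\dot y=JB(t)y,\qquad B(t)=H''(x(t)),\tag{1.2}$$

and put $M=\gamma_x(\tau)$. Write $e(M)$ for the total algebraic multiplicity of the eigenvalues of $M$ on the unit circle. The orbit is *elliptic* if $e(M)=2n$. It is *nondegenerate* if the eigenvalue $1$ has algebraic multiplicity two.

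Rabinowitz [Ra] and Weinstein [We] proved that $\tilde{\mathcal J}(\Sigma)$ is nonempty. For $n\ge2$, a second orbit was found by Ekeland and Lassoued [EL], Ekeland and Hofer [EH], and Szulkin [Sz]. Long and Zhu [LZ] obtained a bound that grows with $n$, in terms of the following invariant. Its ingredients are recalled in §§1.2 and 1.3, and $[a]$ is the integer part of $a$.

**Definition 1.1** ([LZ]). If $\mathcal V$ is infinite, put $\varrho_n(\Sigma)=+\infty$. Otherwise put

$$\varrho_n(\Sigma)=\min_{x\in\mathcal V_\infty}\left[\frac{i(x,1)+2S^+(x)-\nu(x,1)+n}{2}\right].$$

The five statements below are due to Long and Zhu. Our purpose is a simpler proof of the first, and the others follow with little extra work.

**Theorem 1.1.** *Every $\Sigma\in\mathcal H(2n)$ satisfies*
$$^\#\tilde{\mathcal J}(\Sigma)\ \ge\ \varrho_n(\Sigma)\ \ge\ \left[\frac n2\right]+1 .$$

**Corollary 1.1.** *If $i(x,1)+2S^+(x)-\nu(x,1)\ge n$ for all closed characteristics, then $^\#\tilde{\mathcal J}(\Sigma)\ge\varrho_n(\Sigma)\ge n$. This hypothesis holds when all of them are nondegenerate.*

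**Theorem 1.2.** *If $\tilde{\mathcal J}(\Sigma)$ is finite, one of its elements is elliptic.*

**Theorem 1.3.** *If $\tilde{\mathcal J}(\Sigma)$ is finite, at least $\varrho_n(\Sigma)-1$ of its elements have irrational mean index.*

**Theorem 1.4.** *If $^\#\tilde{\mathcal J}(\Sigma)\le2\varrho_n(\Sigma)-2<+\infty$, at least two of its elements are elliptic. In particular this holds if $^\#\tilde{\mathcal J}(\Sigma)\le 2[n/2]$.*

Wang [Wa] later raised the numerical bound to $[(n+1)/2]+1$. Ginzburg and Gürel [GG] and Duan and Liu [DL] extended that bound to dynamically convex hypersurfaces. For smooth dynamically convex hypersurfaces, Çineli, Ginzburg and Gürel [CGG] reached the bound $n$, which irrational ellipsoids attain. These improvements need further homological input, and we do not reprove them.

### 1.2. Indices and the splitting number

For a symplectic path $\gamma$ starting at $I$ and $|\omega|=1$, Long [Lo2] defines an integer $i_\omega(\gamma)$ by intersecting $\gamma$ with $\{A:\det(A-\omega I)=0\}$. For $\theta\in\mathbf R/\mathbf Z$ we always write $\omega=e^{2\pi\sqrt{-1}\theta}$. Put $\tilde j(\theta)=i_\omega(\gamma_x|_{[0,\tau]})$. The Maslov-type index, nullity, mean index and splitting number are

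$$i(x,m)=i_1(\gamma_x|_{[0,m\tau]}),\qquad \nu(x,m)=\dim\ker(M^m-I),$$
$$\hat i(x)=\lim_{m\to\infty}\frac{i(x,m)}m,\qquad S^+(x)=\tilde j(0^+)-i(x,1).$$

We shall work with *Ekeland's index* $i^E(x,m)$. This is the Morse index of the form

$$q_m(u,v)=\int_0^{m\tau}\big(B^{-1}Ju+\Pi u,\ Jv\big)\,dt\tag{1.3}$$

on the $L^2$ functions of mean zero on $[0,m\tau]$. Here $\Pi u$ is a primitive of $u$, and the choice of primitive does not affect $q_m$. For a function $h$ on $\mathbf R/\mathbf Z$, set

$$R_m(h)=\sum_{k=0}^{m-1}h(k/m).$$

The following known facts serve only to translate the statements of §1.1 into Ekeland's index.

**Theorem 1.5.**

(i) ([Lo2]) *The function $\tilde j$ is even, it is locally constant wherever $\omega$ is not an eigenvalue of $M$, and $i(x,m)=R_m(\tilde j)$.*

(ii) ([Br]; [Lo1, Lemmas 1.3 and 1.4]) *$i(x,m)=i^E(x,m)+n$ for all $m\ge1$.*

### 1.3. The variational setting

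Let $H^*$ be the Legendre transform of $H$. The dual action functional

$$f(u)=\int_0^1\Big(\tfrac12(Ju,\Pi u)+H^*(-Ju)\Big)\,dt$$

is defined on the functions of mean zero in $L^{\alpha/(\alpha-1)}(\mathbf R/\mathbf Z,\mathbf R^{2n})$. Its nonzero critical points are the derivatives $u^x_m$ of the loops $t\mapsto(m\tau)^{-1/(2-\alpha)}x(m\tau t)$. After a rescaling of time, its second variation at $u_m^x$ is a positive multiple of $q_m$. Euler's identity gives

$$f(u_m^x)=-\Big(1-\frac\alpha2\Big)(m\tau)^{-\alpha/(2-\alpha)}.\tag{1.4}$$

Let $c_k$ be the infimum of those $c<0$ for which $\{f\le c\}$ has Fadell–Rabinowitz $S^1$-index at least $k$.

**Theorem 1.6** (Ekeland–Hofer [EH]; [Ek, Proposition V.3.3 and Theorem V.3.4]). *For every $k\ge1$ there are a closed characteristic $(\tau,x)$ and an integer $m\ge1$ with*

$$f(u^x_m)=c_k,\qquad i^E(x,m)\le 2k-2<i^E(x,m)+\nu(x,m).\tag{1.5}$$

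*If $\tilde{\mathcal J}(\Sigma)$ is finite, then $c_1<c_2<\cdots$.*

The set $\mathcal V\subset\tilde{\mathcal J}(\Sigma)$ consists of the orbits satisfying (1.5) for some pair $(m,k)$. The set $\mathcal V_\infty$ consists of those satisfying it for infinitely many pairs. If $\mathcal V$ is finite, then $\mathcal V_\infty\neq\emptyset$ by Theorem 1.6.

### 1.4. Ideas of the proof and their sources

Theorem 1.6 produces many critical values, but does not say which of them come from iterates of the same orbit. The idea of Long and Zhu is to find a window of degrees that only one iterate of each orbit can meet. We keep this idea and simplify the two tasks it sets: to find the window, and to bound its length.

In [LZ] these tasks rest on the normal forms of symplectic matrices, the splitting numbers of each normal form, a precise iteration formula, iteration inequalities, and the common index jump theorem. The shorter index recurrence argument of [GG], refined in [CGG], still separates cases according to the spectrum of $M$ and describes the unipotent part by normal forms. The two approaches are compared in [DLWZ]. Fan and Zhao [FZ] give a brief proof of the jump when all iterates are nondegenerate, starting from the precise iteration formula.

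Our argument has two steps.

1. The iterated indices are the Riemann sums $R_m(j)$ of a step function $j$. When all jumps of $j$ are close to multiples of $1/m$, the sums $R_{m\pm1}(j)$ depend only on $m\int j$, $j(0)$ and $j(0^+)$. This gives the window (Lemma 3.1). We need neither the sizes of the jumps nor their arithmetic nature.

2. The number $j(0^+)$ is the index of a Hermitian form $Q+tG$ for large $t$, where $G$ has finite rank. An explicit subspace on which this form is nonpositive bounds the length of the window (Theorem 2.1).

The function $j$ and its basic properties are due to Bott [Bo] and, for convex Hamiltonians, to Ekeland [Ek, §I.5], who also studies its behaviour near $0$. We include their short proofs. Ginzburg and Macarini [GM] use Bott's function alongside index recurrence. The solution (2.5) is classical; see [Ek, §I.7] and [Lo1]. The numbers that we approximate in Theorem 3.1 are essentially those used in [LZ] and [GG]. What we offer as new is the pair of direct arguments in steps 1 and 2.

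Apart from textbook material, we quote only Theorems 1.5 and 1.6, both of which predate [LZ]. Section 2 proves the estimate and Section 3 constructs the window. Theorem 1.1 is proved in §4.1. Theorems 1.2–1.4 are proved in §4.2, which is not needed for Theorem 1.1.

## 2. The Bott function and an index inequality

Fix a solution $(\tau,x)$ of (1.1). In this section $\tau$ need not be minimal. We complexify all forms, and $(\cdot,\cdot)$ is the Hermitian product on $\mathbf C^{2n}$, linear in the first variable.

Our forms on $L^2$ spaces are compact perturbations of coercive ones. For such a form, the index is the largest dimension of a subspace on which it is negative definite. The index plus the nullity is the largest dimension of a subspace on which it is nonpositive.

### 2.1. A pencil of Hermitian forms

Put

$$L=L^2([0,\tau],\mathbf C^{2n}),\qquad \langle u\rangle=\int_0^\tau u\,dt,\qquad L_0=\{u\in L:\langle u\rangle=0\}.$$

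For $0<\theta<1$ let $\Pi_\theta u(t)=\int_0^tu+\langle u\rangle/(\omega-1)$. This is the primitive $y$ of $u$ with $y(\tau)=\omega y(0)$. Define

$$Q_\theta(u,v)=\int_0^\tau\big(B^{-1}Ju+\Pi_\theta u,\ Jv\big)\,dt,\qquad u,v\in L.$$

Integration by parts shows that $Q_\theta$ is Hermitian. Since $\frac1{\omega-1}+\frac12=\frac{\cot\pi\theta}{2\sqrt{-1}}$, we have

$$Q_\theta(u,v)=Q_{1/2}(u,v)+\cot(\pi\theta)\,G(\langle u\rangle,\langle v\rangle),\qquad G(\xi,\eta)=\frac{(\xi,J\eta)}{2\sqrt{-1}}.\tag{2.1}$$

The Hermitian form $G$ has signature $(s,s)$ on the complexification of any symplectic subspace of dimension $2s$. Also $G(\xi,\xi)=0$ for real $\xi$.

All the $Q_\theta$ restrict to $q_1$ on $L_0$, and we call this restriction $Q_0$. For $\theta\in\mathbf R/\mathbf Z$, let $j(\theta)$ and $\nu(\theta)$ be the index and nullity of $Q_\theta$.

**Lemma 2.1.**

(i) *$\nu(\theta)=\dim\ker(M-\omega I)$. In particular $\Theta=\{\theta\in(0,1):\nu(\theta)>0\}$ is finite.*

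(ii) *The functions $j$ and $\nu$ are even. If $\theta_0\in(0,1)$, then $j(\theta_0)\le j(\theta)\le j(\theta_0)+\nu(\theta_0)$ for $\theta$ near $\theta_0$. In particular $j$ is locally constant on $(0,1)\setminus\Theta$.*

(iii) *$i^E(x,m)=R_m(j)$ and $\nu(x,m)=R_m(\nu)$.*

(iv) *Both $i^E(x,m)$ and $i^E(x,m)+\nu(x,m)$ are nondecreasing in $m$.*

*Proof.* (i) The kernel of $Q_\theta$ consists of the derivatives of the solutions of (1.2) with $y(\tau)=\omega y(0)$. The map $y\mapsto\dot y=JBy$ is injective on solutions. Applied with period $m\tau$, this also shows that $q_m$ has nullity $\nu(x,m)$.

(ii) Complex conjugation exchanges $Q_\theta$ and $Q_{-\theta}$. The form $Q_{\theta_0}$ is negative definite on a subspace of dimension $j(\theta_0)$ and coercive on one of codimension $j(\theta_0)+\nu(\theta_0)$. By (2.1), both properties persist for nearby $\theta$.

(iii) The shift by $\tau$ acts on $m\tau$-periodic functions of mean zero and preserves $q_m$. Its eigenspaces are therefore $q_m$-orthogonal. Restriction to $[0,\tau]$ identifies $q_m$ on the eigenspace of $e^{2\pi\sqrt{-1}k/m}$ with $mQ_{k/m}$.

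(iv) Extension by zero from $[0,m\tau]$ to $[0,(m+1)\tau]$ preserves the mean zero condition and the value of (1.3). ∎

By (iii) and Theorem 1.5(ii), $\hat i(x)=\int_0^1j\,d\theta$. We set

$$b(x)=j(0^+),\qquad g(x)=2b(x)-i^E(x,1)-\nu(x,1).\tag{2.2}$$

### 2.2. The inequality

**Theorem 2.1.** *Let $F\subset\mathbf R^{2n}$ be a symplectic subspace of dimension $2r$ containing $\dot x(0)$. Then*

$$b(x)\ \ge\ i^E(x,1)+\dim\big(F\cap\ker(M-I)\big)+n-r+1.\tag{2.3}$$

*Proof.* **Step 1.** *A negative direction outside $L_0$.* If $y$ solves (1.2), then $B^{-1}J\dot y=-y$ and $\Pi_{1/2}\dot y=y-\frac12(y(0)+y(\tau))$. Hence

$$Q_{1/2}(\dot y,v)=-\tfrac12\big(y(0)+y(\tau),\ J\langle v\rangle\big),\qquad v\in L.\tag{2.4}$$

The function $\dot x$ solves (1.2). Since $H''(x)x=(\alpha-1)H'(x)$, so does

$$z(t)=x(t)+(\alpha-2)\,t\,\dot x(t).\tag{2.5}$$

Put $w=\dot z$. Then $\langle w\rangle=(\alpha-2)\tau\dot x(0)$ is a real vector in $F$. Moreover $(x,J\dot x)=-(x,H'(x))=-\alpha$. So (2.1) and (2.4) give, for every $\theta\in(0,1)$,

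$$Q_\theta(w,w)=\alpha(\alpha-2)\tau<0,\qquad Q_\theta(w,v)=0\quad\text{for }v\in L_0.\tag{2.6}$$

Choose $U\subset L_0$ of dimension $i^E(x,1)$ on which $Q_0$ is negative definite. By (2.6), $Q_{1/2}$ is negative definite on $V=U\oplus\mathbf Cw$.

**Step 2.** *Further negative directions for small $\theta$.* Let $F'$ be the symplectic complement of $F$. Choose a subspace of $F'\otimes\mathbf C$ of dimension $n-r$ on which $G$ is negative definite. Let $P\subset L$ be the space of constant functions with values in it. Comparing means shows that $V\cap P=0$.

For $v\in V$ the vector $\langle v\rangle$ lies in $\mathbf C\dot x(0)$, so it is $G$-orthogonal to itself and to $F'$. Thus, for $p\in P$,

$$Q_\theta(v+p,v+p)=Q_{1/2}(v+p,v+p)+\cot(\pi\theta)\,G(\langle p\rangle,\langle p\rangle).$$

Consider the unit sphere of the finite-dimensional space $W=V\oplus P$. The first term is bounded there, and it is negative in a neighbourhood of $\{p=0\}$. The factor $G(\langle p\rangle,\langle p\rangle)$ is nonpositive, and outside that neighbourhood it is bounded away from zero. Since $\cot(\pi\theta)\to+\infty$ as $\theta\downarrow0$, the form $Q_\theta$ is negative definite on $W$ for small $\theta>0$.

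**Step 3.** *Null directions.* Let $K\subset L_0$ consist of the derivatives of the $\tau$-periodic solutions $y$ of (1.2) with $y(0)\in F\otimes\mathbf C$. Its dimension is $\dim(F\cap\ker(M-I))$. For such $y$, (2.1) and (2.4) give

$$Q_\theta(\dot y,v)=-(y(0),J\langle v\rangle).$$

This vanishes for $v\in L_0$ and for $v\in P$. It vanishes for $v=w$ by (2.6) and Hermitian symmetry. So $K$ is $Q_\theta$-orthogonal to $K+W$.

It follows that for small $\theta>0$ the sum $K+W$ is direct and $Q_\theta\le0$ on it. For such $\theta$ we have $\nu(\theta)=0$. Hence $j(\theta)\ge\dim K+\dim W$, which is (2.3). ∎

**Corollary 2.1.** *We have $\hat i(x)>0$ and $g(x)\ge n+2$. If $x$ is nondegenerate, then $g(x)\ge2n+1$.*

*Proof.* Apply Theorem 2.1 to $F=\mathbf R^{2n}$ and to the symplectic plane spanned by $x(0)$ and $\dot x(0)$. As $M\dot x(0)=\dot x(0)$, we obtain

$$b(x)\ge i^E(x,1)+\nu(x,1)+1,\qquad b(x)\ge i^E(x,1)+n+1.\tag{2.7}$$

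Adding these gives $g(x)\ge n+2$. Since $j\ge0$ and $j(0^+)>0$, the integral $\hat i(x)$ is positive.

By (2.5), $(M-I)x(0)=(\alpha-2)\tau\dot x(0)\neq0$. So $\nu(x,1)=1$ when $x$ is nondegenerate, and the second inequality in (2.7) gives $g(x)\ge2n+1$. ∎

## 3. The common index jump

Write $\|a\|$ for the distance from $a\in\mathbf R$ to $\mathbf Z$. Dirichlet's theorem says that for finitely many real numbers $a_s$ and any $\delta>0$, there are arbitrarily large integers $N$ with $\|Na_s\|<\delta$ for all $s$.

### 3.1. Riemann sums of a step function

**Lemma 3.1.** *Let $\Theta\subset(0,1)$ be finite, and let $h:\mathbf R/\mathbf Z\to\mathbf Z$ be even and locally constant on $(0,1)\setminus\Theta$. There is $\varepsilon>0$ with the following property. If $m\ge2$ and $\|m\theta\|<\varepsilon$ for all $\theta\in\Theta$, then*

$$R_{m+1}(h)=D+h(0),\qquad R_{m-1}(h)=D+h(0)-2h(0^+)$$

*for an integer $D$ with $\big|D-m\int_0^1h\big|<\frac12$.*

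*Proof.* Put $b=h(0^+)=h(1^-)$. On $(0,1)\setminus\Theta$ we can write

$$h=b+\sum_{\theta\in\Theta}a_\theta\mathbf 1_{(0,\theta)},\qquad a_\theta\in\mathbf Z,\qquad\sum a_\theta=0.$$

Choose $\varepsilon$ smaller than every $\|\theta\|$ and with $\varepsilon\sum|a_\theta|<\frac12$. Let $p_\theta$ be the integer nearest to $m\theta$, and put $D=mb+\sum a_\theta p_\theta$. Since $\int_0^1h=b+\sum a_\theta\theta$, we have $|D-m\int_0^1h|<\frac12$.

By the choice of $\varepsilon$,

$$p_\theta-1<(m-1)\theta<p_\theta<(m+1)\theta<p_\theta+1.$$

Thus no point $k/(m\pm1)$ belongs to $\Theta$. The interval $(0,\theta)$ contains exactly $p_\theta$ of the points $k/(m+1)$ and exactly $p_\theta-1$ of the points $k/(m-1)$. Therefore

$$R_{m+1}(h)=h(0)+mb+\sum a_\theta p_\theta,\qquad R_{m-1}(h)=h(0)+(m-2)b+\sum a_\theta(p_\theta-1).$$

These are the stated formulas, because $\sum a_\theta=0$. ∎

**Corollary 3.1.** *Every closed characteristic satisfies*
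$$g(x)=i(x,1)+2S^+(x)-\nu(x,1)+n.$$

*Proof.* By Dirichlet's theorem, Lemma 3.1 applies to $h=j$ and to $h=\tilde j$ with a common $m$. In both cases it gives $2h(0^+)=R_{m+1}(h)-R_{m-1}(h)$. By Theorem 1.5 and Lemma 2.1(iii), $R_l(\tilde j)=R_l(j)+n$ for every $l$. So $b(x)=\tilde j(0^+)=i(x,1)+S^+(x)$. Substitute this and $i^E(x,1)=i(x,1)-n$ into (2.2). ∎

### 3.2. Finitely many closed characteristics

Let $X$ be a finite set of closed characteristics. A subscript $x$ indicates the orbit to which $j$, $\nu$ and $\Theta$ belong. An *$\varepsilon$-return* consists of an integer $N\geq1$ and integers $m_x\ge2$, for $x\in X$, such that

$$|m_x\hat i(x)-2N|<\varepsilon,\qquad\|m_x\theta\|<\varepsilon\qquad(x\in X,\ \theta\in\Theta_x).$$

**Theorem 3.1.** *For every $\varepsilon>0$ there are $\varepsilon$-returns with $N$ arbitrarily large. Moreover, there is $\varepsilon_0\in(0,\frac12)$ such that every $\varepsilon_0$-return satisfies, for all $x\in X$,*

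$$i^E(x,l)\ge2N\qquad\text{if }l>m_x,\tag{3.1}$$
$$i^E(x,l)+\nu(x,l)\le2N-g(x)\qquad\text{if }1\le l<m_x.\tag{3.2}$$

*Proof.* Recall that $\hat i(x)>0$. Apply Dirichlet's theorem to the numbers $2/\hat i(x)$ and $2\theta/\hat i(x)$, and let $m_x$ be the integer nearest to $2N/\hat i(x)$. Then $|m_x\hat i(x)-2N|<\delta\,\hat i(x)$ and $\|m_x\theta\|<2\delta$. For small $\delta$ and large $N$ this is an $\varepsilon$-return.

Take $\varepsilon_0<\frac12$ small enough to serve in Lemma 3.1 for all the functions $j_x$ and $j_x+\nu_x$. Both have integral $\hat i(x)$ and limit $b(x)$ at $0$. In both cases $|D-2N|<1$, so $D=2N$. By Lemma 2.1(iii),

$$i^E(x,m_x+1)=2N+i^E(x,1),\qquad i^E(x,m_x-1)+\nu(x,m_x-1)=2N-g(x).$$

Now (3.1) and (3.2) follow from Lemma 2.1(iv). ∎

## 4. Proofs of the main results

### 4.1. Multiplicity

*Proof of Theorem 1.1.* If $\mathcal V$ is infinite, so is $\tilde{\mathcal J}(\Sigma)$ and there is nothing to prove. Otherwise Corollaries 3.1 and 2.1 give

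$$\varrho:=\varrho_n(\Sigma)=\min_{x\in\mathcal V_\infty}\left[\frac{g(x)}2\right]\ \ge\ \left[\frac n2\right]+1 .$$

To prove $^\#\tilde{\mathcal J}(\Sigma)\ge\varrho$, we may assume that $\tilde{\mathcal J}(\Sigma)$ is finite. For each $k$, fix an orbit $x_k$ and an iteration number $l_k$ satisfying (1.5). An orbit outside $\mathcal V_\infty$ occurs only finitely often, so $x_k\in\mathcal V_\infty$ for all large $k$. Take an $\varepsilon_0$-return for $X=\mathcal V_\infty$ with $N$ large.

**Claim.** *For $N-\varrho<k\le N$ we have $l_k=m_{x_k}$, and these $\varrho$ orbits $x_k$ are distinct.*

Indeed, for such $k$,

$$2N-g(x_k)\ \le\ 2N-2\varrho\ \le\ 2k-2\ <\ 2N .$$

Comparing with (1.5), we see that (3.1) excludes $l_k>m_{x_k}$ and (3.2) excludes $l_k<m_{x_k}$. So $c_k=f(u^x_{m_x})$ with $x=x_k$, and $c_k$ is determined by the orbit $x_k$. The $c_k$ are distinct by Theorem 1.6, hence so are the $x_k$. This proves the Claim and the theorem. ∎

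*Proof of Corollary 1.1.* The first assertion follows from Definition 1.1 and Theorem 1.1. For a nondegenerate orbit, Corollaries 3.1 and 2.1 give $i(x,1)+2S^+(x)-\nu(x,1)=g(x)-n\ge n+1$. ∎

### 4.2. Stability

We now assume that $\tilde{\mathcal J}(\Sigma)$ is finite and keep the notation $\varrho$, $x_k$, $l_k$. All returns are taken for $X=\mathcal V_\infty$. The inequality in the next lemma is of the type found in [LZ, §4].

**Lemma 4.1.** *For every closed characteristic and every $m\ge1$,*
$$i^E(x,m)+\nu(x,m)+n+1\ \le\ m\,\hat i(x)+\tfrac12e(M).$$

*Proof.* Section 2 allows non-minimal periods, and $e(M^m)=e(M)$. Replacing $\tau$ by $m\tau$, we may therefore take $m=1$. Let $F$ be the generalized eigenspace of $M$ for the eigenvalue $1$. It is symplectic, say of dimension $2r$. Theorem 2.1 gives

$$b(x)\ge i^E(x,1)+\nu(x,1)+n-r+1.$$

By Lemma 2.1(ii), $j$ changes by at most $\nu(\theta)$ across each $\theta\in\Theta$. The sum of $\nu(\theta)$ over $0<\theta<\frac12$ is at most $\frac12e(M)-r$. Since $j$ is even, $j\ge b(x)-\frac12e(M)+r$ outside a finite set. Integrating and combining the two bounds proves the lemma. ∎

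*Proof of Theorem 1.2.* Take any $\varepsilon_0$-return with $N$ large, and put $x=x_N$. By the Claim and (1.5), $i^E(x,m_x)+\nu(x,m_x)\ge2N-1$. Also $m_x\hat i(x)<2N+1$. Lemma 4.1 gives $\frac12e(M)>n-1$, so $x_N$ is elliptic. ∎

The next lemma comes from the resonance relation between action and mean index found in [EH]; compare [LZ, Lemma 3.1] and the resonance relations in [GG]. We include a direct proof.

**Lemma 4.2.** *The sequence $l_k\hat i(x_k)$ is strictly increasing for large $k$.*

*Proof.* Let $\tau_k$ be the period of $x_k$. By (1.4) and Theorem 1.6, $l_k\tau_k$ is strictly increasing. For a step function $h$, the difference $R_l(h)-l\int_0^1h$ is bounded in $l$. So (1.5) gives $l_k\hat i(x_k)=2k+O(1)$.

The ratios $r_k=\tau_k/\hat i(x_k)$ take finitely many positive values, and $l_k\tau_k=r_k(2k+O(1))$. Monotonicity forces $r_{k+1}\ge r_k$ for large $k$, so $r_k$ is eventually constant. Then $l_k\hat i(x_k)=l_k\tau_k/r_k$ is strictly increasing. ∎

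For a return, put $\delta_x=m_x\hat i(x)-2N$. By the Claim and Lemma 4.2, every $\varepsilon_0$-return with $N$ large satisfies

$$\delta_{x_{N-\varrho+1}}<\dots<\delta_{x_{N-1}}<\delta_{x_N}.\tag{4.1}$$

*Proof of Theorem 1.3.* Let $d$ be a common denominator of the rational mean indices in $\mathcal V_\infty$. Take an $\varepsilon$-return with $\varepsilon<\min(\varepsilon_0,1/d)$ and $N$ large. If $\hat i(x)$ is rational, then $\delta_x\in d^{-1}\mathbf Z$, so $\delta_x=0$. This can happen for at most one of the $\varrho$ orbits in (4.1). ∎

*Proof of Theorem 1.4.* As in [LZ], we compare two returns with opposite errors. Take an $(\varepsilon_0/2)$-return $(N,m_x)$ with $N$ large. Choose $\eta\in(0,\varepsilon_0/2)$ such that $2\eta$ is smaller than every nonzero difference $|\delta_x-\delta_y|$. Take an $\eta$-return $(N'',m_x'')$ with $N''$ so large that

$$(N',m'_x)=(N''-N,\ m_x''-m_x)$$

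is an $\varepsilon_0$-return with $N'$ large. Its errors are $\delta'_x=\delta''_x-\delta_x$. Hence $\delta_x<\delta_y$ implies $\delta'_x>\delta'_y$.

By the proof of Theorem 1.2, both $x_N$ and $x_{N'}$ are elliptic. Suppose they are the same orbit $y$. Then (4.1) for the first return gives $\varrho-1$ orbits with $\delta_x<\delta_y$, and hence with $\delta'_x>\delta'_y$. For the second return it gives $\varrho-1$ orbits with $\delta'_x<\delta'_y$. Together with $y$ these are $2\varrho-1$ distinct orbits, contrary to the hypothesis.

The last assertion of the theorem follows from $\varrho\ge[n/2]+1$. ∎
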